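\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cp}{\mathrm{cp}}

\title{A Short Proof of the de Bruijn--Erd\H os Theorem\\ for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n>r\ge2$, let $\cp(n,r)$ be the least number of proper cliques into which the complete $r$-uniform hypergraph on $n$ vertices can be partitioned. Alon, Mellinger, Mubayi and Verstra\"ete proved that $\cp(n,r)\ge\binom nr/\binom{q+r-1}{r}$, where $n=q^2+q+r-1$, and found all cases of equality. In particular $\cp(n,r)\ge(1-o(1))n^{r/2}$ for fixed $r$.

We give a short proof without induction. Each clique shares one unit of weight equally among its $(r-2)$-subsets, and convexity bounds the weight that any one $(r-2)$-set receives. For $r\ge3$, the same estimate shows that a partition attaining the bound is a Steiner system.
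\end{abstract}

\section{Introduction}

In 1948, de Bruijn and Erd\H os~\cite{dBE} showed that the edges of $K_n$ cannot be partitioned into fewer than $n$ smaller complete graphs. The partitions with exactly $n$ parts are the projective planes and the \emph{near pencils}, which consist of one $K_{n-1}$ and $n-1$ single edges. This note concerns the extension of their theorem from pairs to $r$-sets. We use $\binom Xr$ for the family of $r$-subsets of $X$, and $[n]$ for $\{1,\dots,n\}$.

\medskip
\noindent{\bf Definition.} Let $|X|>r\ge2$. A \emph{clique partition} of $\binom Xr$ is a family of proper subsets of $X$, called \emph{cliques}, such that each $r$-subset of $X$ lies in exactly one of them. Sets with fewer than $r$ elements cover nothing, so we exclude them. The least size of a clique partition of $\binom{[n]}r$ is $\cp(n,r)$.
\medskip

A clique partition of $\binom{[n]}r$ whose cliques all have size $k$ is a \emph{Steiner $(n,k,r)$-system}. A projective plane of order $q\ge2$ is a Steiner $(q^2+q+1,q+1,2)$-system.

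\subsection{The lower bound and its extremal partitions}

Hartman, Mullin and Stinson~\cite{HMS} studied the case $r=3$, and their results give $\cp(n,3)\sim n^{3/2}$. The general theorem is the following.

\begin{theorem}[Alon--Mellinger--Mubayi--Verstra\"ete~\cite{AMMV}]\label{main}
Let $n>r\ge2$, and let $q\ge1$ be the real number with $n=q^2+q+r-1$. Every clique partition $P$ of $\binom{[n]}r$ satisfies
\begin{equation}\label{bound}
|P|\ \ge\ \binom nr\Big/\binom{q+r-1}{r}.
\end{equation}
The partitions attaining this bound are exactly the following:
\begin{itemize}
\item $\binom{[r+1]}r$, when $n=r+1$;
\item the projective planes of order $q$ and the near pencils, when $r=2$ and $n>3$;
\item the Steiner systems with parameters $(8,4,3)$, $(22,6,3)$, $(23,7,4)$ or $(24,8,5)$.
\end{itemize}
\end{theorem}

Steiner systems with all four sets of parameters exist; see~\cite{vLW}. Since $q<\sqrt n$, each of the $r$ factors $(n-i)/(q+r-1-i)$ on the right of (\ref{bound}) is at least $n/(\sqrt n+r)$. The theorem therefore contains the asymptotic bound of~\cite{AMMV}: for fixed $r$,
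\[
\cp(n,r)\ \ge\ \Bigl(\frac{n}{\sqrt n+r}\Bigr)^{r}=(1-o(1))\,n^{r/2}.
\]

\subsection{Comparison with the earlier proof}

The only earlier proof of Theorem~\ref{main} that we know is the one in~\cite{AMMV}. It bounds the total size of the cliques from below by induction on $r$. It then bounds their average size from above, by combining the de Bruijn--Erd\H os theorem at each $(r-2)$-set with Chebyshev's sum inequality and Jensen's inequality. For equality, it uses the classification of the extremal partitions for $r=2$, together with a separate estimate that rules out near pencils.

We keep from~\cite{AMMV} the ideas of applying the graph theorem at each $(r-2)$-set and of bounding an average size by convexity. What we add is a weighting, of the kind familiar from the LYM inequality, which writes $|P|$ itself as a sum over $(r-2)$-sets. Each term can then be estimated alone. This removes the induction and Chebyshev's inequality. For $r\ge3$ it also removes the appeal to the classification for graphs and the treatment of near pencils, because strict convexity forces all cliques to have the same size.

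The proof of (\ref{bound}) below is self-contained, including the case $r=2$. The list of extremal partitions needs one outside result, and only for $(n,r)=(112,3)$. It was established by computer and later checked independently in~\cite{BCSKG}.

\begin{theorem}[Lam--Thiel--Swiercz--McKay~\cite{LTSM}]\label{oval}
No projective plane of order $10$ contains $12$ points of which no three are collinear.
\end{theorem}

At the same point, \cite{AMMV} uses the stronger computer result that there is no projective plane of order $10$ at all~\cite{LTS}.

\subsection{Organization}

Section 2 opens with the case of graphs. We prove (\ref{bound}) in Section 2.1 and determine the cases of equality in Section 2.2. Section 3 contains two remarks.

\section{Proof of Theorem \ref{main}}

When $r=2$ we call the cliques \emph{lines}. In this case the right side of (\ref{bound}) is $n$, and Theorem~\ref{main} is the following lemma. Its proof is not new: the counting argument is credited to Motzkin and to Conway (see~\cite{AZ,vLW}). Only the inequality will be used for $r\ge3$.

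\begin{lemma}[de Bruijn--Erd\H os]\label{graph}
If a clique partition of the pairs of a set of $v\ge3$ points has $m$ lines, then $m\ge v$, with equality exactly for near pencils and projective planes.
\end{lemma}

\begin{proof}
Let $d(x)$ be the number of lines through $x$. There are at least two such lines, and a line joining further points of two of them misses $x$. Hence $d(x)<m$. If $x$ is not on the line $L$, then joining $x$ to the points of $L$ shows that $d(x)\ge|L|$. So if $m\le v$, then
\[
\sum_L|L|=\sum_{(x,L):\,x\notin L}\frac{|L|}{v-|L|}
\ \le\sum_{(x,L):\,x\notin L}\frac{d(x)}{m-d(x)}=\sum_x d(x),
\]
where the inequality holds term by term. Both ends count the incidences, so corresponding terms are equal. Thus $m=v$, and $d(x)=|L|$ whenever $x\notin L$.

The last condition says that every line through $x$ meets $L$, so any two lines meet. Suppose that two lines cover all the points. If, apart from their common point, one contained two points $a,a'$ and the other two points $b,b'$, then $\{a,b\}$ and $\{a',b'\}$ would be disjoint lines. So their sizes are $2$ and $v-1$, and we have a near pencil. Otherwise, any two lines both miss some point $x$, and both have size $d(x)$. All lines then have the same size $\ell$, counting pairs gives $v=\ell^2-\ell+1$, and we have a projective plane. Conversely, both configurations have $v$ lines.
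\end{proof}

\subsection{Proof of the lower bound}

From now on let $r\ge3$, and put
\[
v=n-r+2=q^2+q+1,\qquad k=q+r-1,\qquad
w(x)=\binom{x+r-2}{r-2}^{-1}=\prod_{j=1}^{r-2}\frac{j}{x+j}.
\]
For $x>0$, each factor of $w$ is positive, with negative first derivative and positive second derivative. By the product rule, $w$ is strictly decreasing and strictly convex.

For an $(r-2)$-set $S\subset[n]$, let $P_S=\{C\setminus S: S\subset C\in P\}$. This is a clique partition of the pairs of the $v$-set $[n]\setminus S$. Let each clique $C\in P$ share one unit of weight equally among its $(r-2)$-subsets $S$, so that each of them receives $w(|C\setminus S|)$. Adding up all the weight,
\begin{equation}\label{share}
|P|=\sum_{S\in\binom{[n]}{r-2}}\ \sum_{L\in P_S}w(|L|).
\end{equation}

Fix $S$, and suppose that $P_S$ has $m$ lines, of average size $\ell$. Lemma~\ref{graph} gives $m\ge v$. By convexity and a count of ordered pairs,
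\[
\ell(\ell-1)\le\frac1m\sum_{L\in P_S}|L|(|L|-1)=\frac{v(v-1)}m\le v-1=(q+1)q.
\]
Hence $\ell\le q+1$. Since $w$ is convex and decreasing, the weight received by $S$ is
\begin{equation}\label{local}
\sum_{L\in P_S}w(|L|)\ \ge\ m\,w(\ell)\ \ge\ v\,w(q+1).
\end{equation}
Substituting in (\ref{share}),
\[
|P|\ \ge\ v\binom n{r-2}\Big/\binom k{r-2}=\binom nr\Big/\binom kr,
\]
where the last step uses $\frac{(n-r+2)(n-r+1)}{(k-r+2)(k-r+1)}=\frac{v(v-1)}{(q+1)q}=v$. This is (\ref{bound}). \qed

\subsection{Equality in Theorem \ref{main}}

For $r\ge3$, each partition listed in the theorem is a Steiner $(n,k,r)$-system with $q\in\{1,2,4\}$, and so has exactly $\binom nr/\binom kr$ cliques.

Conversely, suppose that $P$ attains (\ref{bound}). Then both steps of (\ref{local}) are equalities for every $S$. The first forces all lines of $P_S$ to have size $\ell$, as $w$ is strictly convex. The second forces $\ell=q+1$, as $w$ is strictly decreasing. So $q$ is an integer and $P$ is a Steiner $(n,k,r)$-system. If $q=1$, then $P=\binom{[r+1]}r$.

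For $q\ge2$ we finish, as in~\cite{AMMV}, with a divisibility argument that goes back to Hughes~\cite{H}. For $j\le r$, the number of cliques containing a given $(r-j)$-set is the integer
\[
b_j=\binom{n-r+j}{j}\Big/\binom{k-r+j}{j}=\prod_{i=0}^{j-1}\frac{q^2+q+i}{q+i}.
\]
In particular $b_3=(q^2+q+1)(q^2+q+2)/(q+2)$. The numerator is congruent to $3\cdot4$ modulo $q+2$, so $q+2$ divides $12$ and $q\in\{2,4,10\}$. Now
\[
b_4=\frac{14\cdot9}{5}\ \text{ if } q=2,\qquad
b_6=\frac{759\cdot25}{9}\ \text{ if } q=4,\qquad
b_4=\frac{1036\cdot113}{13}\ \text{ if } q=10.
\]
None of these is an integer, so $r=3$, $r\le5$ and $r=3$, respectively. This leaves the four listed sets of parameters and $(112,12,3)$.

In the last case, take a clique $C$ and a point $x\notin C$. Then $P_{\{x\}}$ is a projective plane of order $10$, and each of its lines contains at most two of the $12$ points of $C$. This contradicts Theorem~\ref{oval}. \qed

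\section{Concluding remarks}

\noindent$\bullet$ {\bf A local form of the bound.}
Inequality (\ref{local}) involves only the cliques through $S$, so the proof gives a little more. Let $F$ be any family of proper subsets of $[n]$, each of size at least $r$. Call an $(r-2)$-set \emph{good} if every $r$-set containing it lies in exactly one member of $F$. If a proportion $\alpha$ of the $(r-2)$-sets are good, then summing (\ref{local}) over them gives $|F|\ge\alpha\binom nr/\binom{q+r-1}r$.

\medskip
\noindent$\bullet$ {\bf The case of order ten.}
A Steiner $(112,12,3)$-system would attain (\ref{bound}). Any proof of the full characterization must therefore establish or quote its nonexistence. We know of no proof of this fact that avoids a computer.

\end{document}
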